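\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\bbH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\bA}{\mathbf A}
\newcommand{\bL}{\mathbf L}
\newcommand{\sA}{\mathsf A}
\newcommand{\sL}{\mathsf L}
\newcommand{\sS}{\mathsf S}
\newcommand{\lat}{\mathrm{lat}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{FZZ formula of boundary Liouville CFT\\ via Gaussian integration by parts}
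\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The FZZ formula gives the bulk one-point function of Liouville conformal field theory on the disk. Ang, Remy and Sun proved it by means of conformal welding and the mating-of-trees theory. We give a short proof, valid for all $\gamma\in(0,2)$, that works directly with the Gaussian free field. We weight the quantum area and boundary length by a factor that depends on an angle. One Gaussian integration by parts shows that the resulting expectation is a trigonometric function of this angle, and its slope at angle zero gives a first order differential equation for the one-point function. We also recover the inverse gamma law of the quantum area at fixed boundary length. The only exact result we import is the Fyodorov--Bouchaud formula.
\end{abstract}

\section{Introduction}

Liouville conformal field theory (LCFT) originates in the work of Polyakov \cite{Pol}. It was constructed probabilistically in \cite{DKRV} on the sphere and in \cite{HRV} on the disk. Solving the theory starts with computing its structure constants. On the sphere this was done in \cite{KRV2}. On the disk the first structure constant is the bulk one-point function. Its value was predicted by Fateev, Zamolodchikov and Zamolodchikov (FZZ) \cite{FZZ} and established by Ang, Remy and Sun \cite{ARS}.

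The proof in \cite{ARS} passes through random geometry. It establishes a conformal welding theorem for an SLE loop on a Liouville disk. It reads the area of one welded piece from the mating-of-trees theory \cite{DMS,AHS}, and it computes the variance of the mating-of-trees Brownian motion from the exact formulas of \cite{Rem,RZ}. The later derivation of the other boundary structure constants \cite{ARSZ} takes the FZZ formula as an input.

The proof given here uses no SLE, no welding and no mating of trees. Apart from basic properties of Gaussian multiplicative chaos (GMC) and Brownian motion, it uses only the Fyodorov--Bouchaud formula \cite{Rem}. That formula concerns the boundary length alone, and is also an input of \cite{ARS}. We state the results in Section~\ref{ss:results}, describe the argument in Section~\ref{ss:strategy}, and discuss its sources in Section~\ref{ss:earlier}.

\subsection{Boundary Liouville conformal field theory and the FZZ formula}\label{ss:results}

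We use the normalizations of \cite{ARS}. Fix $\gamma\in(0,2)$ and $Q=\frac\gamma2+\frac2\gamma$. Let $h$ be the free boundary Gaussian free field (GFF) on the upper half plane $\bbH$, with covariance
\[
G(z,w)=G_0(z,w)+k(z)+k(w),\qquad G_0(z,w)=\log\frac1{|z-w||z-\bar w|},\qquad k(z)=2\log\max(|z|,1).
\]
For $\alpha<Q$ put $\phi=h+\alpha G(\cdot,i)-Qk$. Its quantum area and boundary length measures are
\[
\cA(dz)=\lim_{\eps\to0}\eps^{\gamma^2/2}e^{\gamma\phi_\eps(z)}d^2z\quad\text{on }\bbH,\qquad
\cL(dw)=\lim_{\eps\to0}\eps^{\gamma^2/4}e^{\gamma\phi_\eps(w)/2}dw\quad\text{on }\R,
\]
where $\phi_\eps$ denotes circle or semicircle averages. Let $A=\cA(\bbH)$ and $L=\cL(\R)$. For $\alpha\in(\frac2\gamma,Q)$ and $\mu,\mu_B>0$, the one-point structure constant is
\begin{equation}\label{eq:U}
U(\alpha)=2^{-\alpha^2/2}\int_\R e^{(\alpha-Q)c}\,\E\big[\exp\big(-\mu e^{\gamma c}A-\mu_Be^{\gamma c/2}L\big)-1\big]\,dc .
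\end{equation}

\begin{theorem}[FZZ formula]\label{thm:FZZ}
For $\gamma\in(0,2)$, $\alpha\in(\frac2\gamma,Q)$ and $\mu,\mu_B>0$,
\[
U(\alpha)=\frac4\gamma\,2^{-\frac{\alpha^2}2}\bigg(\frac{\pi\mu}{2^{\gamma\alpha}}\frac{\Gamma(\frac{\gamma^2}4)}{\Gamma(1-\frac{\gamma^2}4)}\bigg)^{\frac{Q-\alpha}\gamma}
\Gamma\Big(\frac{\gamma\alpha}2-\frac{\gamma^2}4\Big)\Gamma\Big(\frac{2\alpha}\gamma-\frac4{\gamma^2}-1\Big)\cos\big((\alpha-Q)\pi s\big),
\]
where $s\in[0,\frac1\gamma)\cup i[0,\infty)$ is defined by $\cos\frac{\pi\gamma s}2=\frac{\mu_B}{\sqrt\mu}\sqrt{\sin\frac{\pi\gamma^2}4}$.
\end{theorem}

We also obtain the fixed length form of the formula, \cite[Theorem 1.2]{ARS}, in its full range. The inverse gamma law with shape $\nu$ and scale $b$ has density $\frac{b^\nu}{\Gamma(\nu)}x^{-\nu-1}e^{-b/x}$ on $(0,\infty)$.

\begin{theorem}\label{thm:IG}
Let $\alpha\in(\frac\gamma2,Q)$ and $\nu=\frac2\gamma(Q-\alpha)$. Under the probability measure with density $L^\nu/\E[L^\nu]$, the ratio $A/L^2$ has the inverse gamma law with shape $\nu$ and scale $\frac1{4\sin(\pi\gamma^2/4)}$.
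\end{theorem}

\subsection{A proof strategy based on reversing the sign of the boundary length}\label{ss:strategy}

The range of Theorem~\ref{thm:FZZ} is $\nu\in(0,1)$. By scaling we may take $\mu=1$, and by analyticity we may take $\mu_B=-i\lambda$ with $\lambda\in\R$. Up to a constant factor, \eqref{eq:U} becomes
\begin{equation}\label{eq:F}
\Psi(\lambda)=\E[F_\lambda(A,L)],\qquad F_\lambda(a,\ell)=\int_0^\infty\big(1-e^{-u^2a+i\lambda u\ell}\big)u^{-\nu-1}du .
\end{equation}
For $\theta\in[0,\pi]$ define
\begin{equation}\label{eq:f}
f(\theta)=\E\Big[F_\lambda\Big(\int_\bbH|\cos\theta+z\sin\theta|^2\cA(dz),\ \int_\R(\cos\theta+w\sin\theta)\,\cL(dw)\Big)\Big].
\end{equation}
As $\theta$ runs from $0$ to $\pi$, the argument of $F_\lambda$ moves from $(A,L)$ to $(A,-L)$. So $f$ joins $\Psi(\lambda)$ to its complex conjugate. We prove two facts about $f$.
\begin{itemize}
\item It satisfies $f''=-\nu^2f$. This comes from Gaussian integration by parts.
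\item Its slope at $0$ is $iR(\lambda)\Psi'(\lambda)$, where the function $R$ does not depend on $\alpha$. This is because the slope is produced by the field near $\infty$, far from the insertion.
\end{itemize}
Together they give a linear differential equation for $\Psi$, with solution $C\cos(\nu(\frac\pi2+i\int_0^\lambda 1/R))$. We never compute $R$ from its definition. Since $R$ is the same for all $\nu$, we can identify it at $\nu=1$. The limit $\nu\uparrow1$ determines it up to one constant. After analytic continuation in $\nu$, the limit $\nu\downarrow1$ expresses this constant through two moments of the boundary length.

\subsection{Relation to earlier work}\label{ss:earlier}

In the language of LCFT, $f$ is a correlation function with two extra boundary insertions, of weights $-\frac2\gamma$ and $\frac2\gamma$, separating arcs with opposite boundary cosmological constants. The equation $f''=-\nu^2f$ is a case of the boundary BPZ equation. For $\mu>0$ this equation was first proved by Ang \cite{Ang} using the quantum zipper, and then by Cercl\'e \cite{Cer} using Ward identities. We prove the case we need from scratch. Deriving such equations by Gaussian integration by parts is the method of \cite{KRV1,Rem,Cer}.

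Extracting a functional equation from the endpoint behavior of a BPZ solution is Teschner's idea \cite{Tes}. It was made rigorous in \cite{KRV2}, and used with boundary insertions in \cite{RZ,ARSZ}. Our $R$ is a boundary reflection coefficient, and we construct it from Williams' path decomposition as in \cite{DMS,RV2,KRV2,RZ}. The analytic continuation in $\alpha$ follows \cite{KRV2,ARS}.

What is new, to our knowledge, is that this pair of insertions gives a closed equation for $U$, and that the equation determines its own coefficient $R$. In particular $\alpha$ is never shifted. This avoids the obstruction to the BPZ approach noted in \cite[Section 1.1]{ARS}, namely that the admissible range of $\alpha$ is too short.

\medskip\noindent\textbf{Organization of the paper.} Section~\ref{sec:pre} collects the background. Section~\ref{sec:main} deduces both theorems from the two facts on $f$. These are proved in Sections~\ref{sec:ode} and~\ref{sec:slope}.

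\section{Preliminaries}\label{sec:pre}

\subsection{Notations and conventions}
We write
\[
\tau=\frac{\gamma^2}4,\qquad q=Q-\alpha,\qquad \nu=\frac{2q}\gamma,\qquad\text{so that}\qquad \gamma Q=2+2\tau,\qquad 2-\gamma\alpha=2\tau(\nu-1).
\]
Then $\phi=h+\alpha G_0(\cdot,i)-qk$, and the range of Theorem~\ref{thm:IG} is $\nu\in(0,1/\tau)$. We fix exponents $1<p'<p<\min(2,1/\tau)$. A function $\Phi$ has \emph{degree} $d$ if $\Phi(t^2a,t\ell)=t^d\Phi(a,\ell)$ for $t>0$. Constants $C$ may change from line to line, and may depend on $\gamma,\alpha,\lambda$.

\subsection{Gaussian multiplicative chaos on the upper half plane}

We use the following standard facts; see \cite{Ber,Sha,RV1,BP}. Fields on $\bbH$ are extended to $\C$ by reflection. From now on $\phi_\eps=\phi*\varrho_\eps$, where $\varrho_\eps(z)=\eps^{-2}\varrho(z/\eps)$ and $\varrho$ is a smooth radial probability density supported in $\D$.
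\begin{enumerate}
\item[(G1)] For suitable constants $c_\eps,c'_\eps$, the measures $\cA_\eps=c_\eps e^{\gamma\phi_\eps}d^2z$ and $\cL_\eps=c'_\eps e^{\gamma\phi_\eps/2}dw$ converge in probability to $\cA$ and $\cL$, vaguely on $\bbH\setminus\{i\}$ and on $\R$. The limits have no atoms. They are preserved by the change of coordinates $\phi\mapsto\phi\circ\mathfrak c+Q\log|\mathfrak c'|$ for conformal $\mathfrak c$.
\item[(G2)] The area of a closed ball in $\bbH\setminus\{i\}$ and the length of a compact interval have finite moments of all orders in $(-\infty,1/\tau)$. The same moments of $\cA_\eps$ and $\cL_\eps$ stay bounded as $\eps\to0$.
\item[(G3)] Let $0<\delta\le1$ and let $r$ be small. In a fixed bounded region, a square $B$ of side $r$ at distance $r$ from $\R$ has $\E[\cA(B)^\delta]\le Cr^{\gamma Q\delta-\gamma^2\delta^2}$. The annulus $B=\{r<|z-i|\le2r\}$ has $\E[\cA(B)^\delta]\le Cr^{\gamma q\delta-\gamma^2\delta^2/2}$.
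\item[(G4)] (Girsanov) Weighting the law of the field by the area at $z$, or by the length at $w$, shifts the field by $\gamma$ times its covariance with the value at $z$, or by $\frac\gamma2$ times its covariance with the value at $w$.
\end{enumerate}

Write $h=h^{\rm rad}+h^\lat$, where $h^{\rm rad}(z)$ is the average of $h$ on the semicircle of radius $|z|$ about $0$. The process
\[
\xi_v=\tfrac\gamma2h^{\rm rad}(e^v)-\tau v,\qquad v\ge0,
\]
is a Brownian motion with variance $2\tau$ per unit time and drift $-\tau$. It is independent of the pair $(h^\lat,h|_{\D})$. Let $\cA^\lat,\cL^\lat$ be the area and length measures of $h^\lat-Q\log|\cdot|$. Their joint law is invariant under dilations. At points of modulus $e^v\ge1$ we have
\begin{equation}\label{eq:radial}
|z|^2\cA(dz)=e^{2\xi_v+\gamma\alpha G(z,i)}\cA^\lat(dz),\qquad |w|\,\cL(dw)=e^{\xi_v+\frac\gamma2\alpha G(w,i)}\cL^\lat(dw).
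\end{equation}
Here $G(z,i)=-\log|1+z^{-2}|$ is bounded on $\{|z|\ge2\}$ and tends to $0$ at $\infty$.

Let $Z_n=\cA^\lat(C_n)^{1/2}+\cL^\lat(C_n)$, where $C_n=\{e^n\le|z|<e^{n+1}\}$. The $Z_n$ are identically distributed. For a path $\eta$ indexed by a half-line or by $\R$, integrate over the corresponding moduli and set
\begin{equation}\label{eq:cN}
\cN(\eta)=\Big(\int e^{2\eta_{\log|z|}}\cA^\lat(dz)\Big)^{1/2}+\int e^{\eta_{\log|w|}}\cL^\lat(dw)\ \le\ \sum_nZ_n\max_{[n,n+1]}e^{\eta}.
\end{equation}
Finally, put
\[
S=(A+L^2)^{1/2},\qquad N=\Big(\int|z|^2\cA(dz)\Big)^{1/2}+\int|w|\,\cL(dw),\qquad N_*=\cN(\xi).
\]
By \eqref{eq:radial} we have $N\le C(S+N_*)$.

\begin{lemma}\label{lem:moments}
If $K$ is bounded and at positive distance from $i$, then $\E[\cA(K)^{p/2}]<\infty$. Moreover $\E[Z_n^p]<\infty$. If $\nu\in(0,1)$, then $\E[S^\nu+N_*^\nu+N^\nu]<\infty$.
\end{lemma}

\begin{proof}
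Cover the part of $K$ near $\R$ by squares as in (G3), with $O(2^n)$ squares of side $2^{-n}$. For $\delta=p/2$ the exponent in (G3) is $1+(p-1)(1-\tau p)>1$. So the first claim follows from the subadditivity of $x\mapsto x^{p/2}$. The second follows from the first, (G2) and \eqref{eq:radial}, because $Z_1$ is independent of $\xi$.

Let $\nu<1$. Since $\E[e^{\nu\xi_v}]=e^{-\tau\nu(1-\nu)v}$, the bound \eqref{eq:cN} gives $\E[N_*^\nu]<\infty$. Summing (G3) with $\delta=\nu/2$ over dyadic annuli shows that the area of $\{|z-i|\le\frac12\}$ has a finite moment of order $\nu/2$. These bounds cover all contributions to $S$ and $N$.
\end{proof}

\subsection{The Liouville field on the unit disk}

Let $X_\D$ be the GFF on $\D$ with covariance $G_\D(z,w)=-\log|z-w|-\log|1-z\bar w|$. Let $\bA=\bA_\nu$ and $\bL$ be the total area and length of $X_\D-\alpha\log|\cdot|$. The length measure does not depend on $\alpha$, and its mean is arc length. The area measure has mean $|z|^{-\gamma\alpha}(1-|z|^2)^{-2\tau}d^2z$, and $\bA_\nu$ decreases with $\nu$.

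\begin{theorem}[Fyodorov--Bouchaud formula, {\cite[Theorem 1.1]{Rem}}]\label{thm:FB}
For every real $d<1/\tau$,
\[
\E[\bL^d]=\Big(\frac{2\pi}{\Gamma(1-\tau)}\Big)^d\,\Gamma(1-\tau d).
\]
\end{theorem}

Let $\hat A,\hat L$ be the total area and length of $\hat\phi=\phi+\frac\gamma2k$. This is the field $\phi$ with a $\gamma$-insertion at $\infty$.

\begin{lemma}\label{lem:disk}
For nonnegative or integrable $\Phi$,
\begin{align}
\E[\Phi(A,L)]&=2^{-\alpha q}\,\E[\Phi(\bA,\bL)]&&\text{if $\Phi$ has degree $\nu$},\label{eq:disk1}\\
\E[\Phi(\hat A,\hat L)]&=\pi^{-1}\,\E[L\,\Phi(A,L)]&&\text{if $\Phi$ has degree $\nu-1$}.\label{eq:disk2}
\end{align}
\end{lemma}

\begin{proof}
Let $Y$ and $\bar k$ be the averages of $h$ and $k$ against $\frac{dw}{\pi(1+w^2)}$. Put $X=h-Y$ and $j(z)=2\log|z+i|$. The corresponding averages of $G_0(z,\cdot)$ and $j$ are $-j(z)$ and $2\log2$. Hence
\[
\operatorname{Var}Y=2\bar k-2\log2,\qquad \operatorname{Cov}(X(z),Y)=k(z)-j(z)+2\log2-\bar k .
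\]
Regard $\Phi$ as a functional of the field, and suppose that $\Phi(\cdot+c)=e^{q'c}\Phi(\cdot)$ for constants $c$. The Cameron--Martin theorem gives
\begin{equation}\label{eq:CM}
\E\,\Phi\big(h+\alpha G_0(\cdot,i)-q'k\big)=\E\big[e^{q'Y}\Phi\big(X+\alpha G_0(\cdot,i)-q'k\big)\big]=2^{q'^2}\,\E\,\Phi\big(X+\alpha G_0(\cdot,i)-q'j\big).
\end{equation}
For $\mathfrak c(z)=\frac{z-i}{z+i}$ we may take $X=X_\D\circ\mathfrak c$. Then
\[
(X_\D-\alpha\log|\cdot|)\circ\mathfrak c+Q\log|\mathfrak c'|=X+\alpha G_0(\cdot,i)-qj+Q\log2,\qquad G_\D(\mathfrak c(\cdot),1)=j-2\log2 .
\]
Taking $q'=q$ in \eqref{eq:CM} gives \eqref{eq:disk1}. Taking $q'=q-\frac\gamma2$ gives
\[
\E[\Phi(\hat A,\hat L)]=2^{q'(q'+\gamma-Q)}\,\E\,\Phi\big(X_\D-\alpha\log|\cdot|+\tfrac\gamma2G_\D(\cdot,1)\big).
\]
The prefactor equals $2^{1-\alpha q}$. By (G4) and rotation invariance, the last expectation is $\frac1{2\pi}\E[\bL\,\Phi(\bA,\bL)]$. Now apply \eqref{eq:disk1} to $\ell\,\Phi(a,\ell)$.
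\end{proof}

\section{Proof of the FZZ formula}\label{sec:main}

\subsection{The two properties of the interpolation}

Let $\nu\in(0,1)$ and $\lambda\ne0$. The function $F_\lambda$ in \eqref{eq:F} has degree $\nu$ and is smooth on $\{a>0\}$. With $r=(a+\ell^2)^{1/2}$,
\begin{equation}\label{eq:Fbound}
|\partial_a^m\partial_\ell^nF_\lambda(a,\ell)|\le Cr^{\nu-2m-n},\qquad m+n\le2 .
\end{equation}
For $m=n=0$ this follows from $|1-e^{-w}|\le\min(2,|w|)$ for $\Re w\ge0$. For the derivatives, rotate the $u$-contour by the angle $\pm\pi/8$, with the sign of $\lambda\ell$. The exponent then has real part at most $-c(|u|^2a+|u||\ell|)$, which gives \eqref{eq:Fbound}.

By Lemma~\ref{lem:moments}, the function $f$ in \eqref{eq:f} is finite and continuous on $[0,\pi]$. The function $\Psi$ is $C^1$ on $\R$, with
\begin{equation}\label{eq:Psi'}
i\Psi'(\lambda)=\E[L\,\Phi_\lambda(A,L)],\qquad \Phi_\lambda(a,\ell)=\int_0^\infty e^{-u^2a+i\lambda u\ell}u^{-\nu}du .
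\end{equation}
Indeed $|\Phi_\lambda|\le Ca^{(\nu-1)/2}$, and $\E[LA^{(\nu-1)/2}]<\infty$ by \eqref{eq:disk1}, (G2) and H\"older's inequality.

The next two propositions are proved in Sections~\ref{sec:ode} and~\ref{sec:slope}.

\begin{proposition}\label{prop:ode}
For $\nu\in(0,1)$ and $\lambda\neq0$, the function $f$ is a linear combination of $e^{i\nu\theta}$ and $e^{-i\nu\theta}$.
\end{proposition}

\begin{proposition}\label{prop:slope}
There is a continuous function $R:\R\to(0,\infty)$, depending only on $\gamma$, such that $f'(0)=iR(\lambda)\Psi'(\lambda)$ for all $\nu\in(0,1)$ and $\lambda\ne0$.
\end{proposition}

\subsection{The FZZ formula up to one constant}

For $\nu\in(0,1)$ and $\Re z\ge0$ set
\[
W(z)=\E\int_0^\infty\big(1-e^{-u^2\bA-zu\bL}\big)u^{-\nu-1}du .
\]
This function is continuous, and analytic for $\Re z>0$. By \eqref{eq:disk1} and the substitution $u=\sqrt\mu\,e^{\gamma c/2}$,
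\begin{equation}\label{eq:UW}
\Psi(\lambda)=2^{-\alpha q}W(-i\lambda),\qquad U(\alpha)=-\tfrac2\gamma\,2^{-\alpha^2/2-\alpha q}\mu^{\nu/2}\,W(\mu_B/\sqrt\mu).
\end{equation}
Below, $\cos(\nu\arccos x)$ denotes the branch that is analytic on $\C\setminus(-\infty,-1]$ and equals $1$ at $x=1$.

\begin{proposition}\label{prop:W}
There is a constant $\kappa>0$, depending only on $\gamma$, such that for all $\nu\in(0,1)$,
\[
W(z)=-2\,\Gamma(-\nu)\,(2\kappa)^{-\nu}\,\E[\bL^\nu]\,\cos\big(\nu\arccos(\kappa z)\big).
\]
\end{proposition}

\begin{proof}
Proposition~\ref{prop:ode} gives $f(\pi)=f(0)\cos\nu\pi+f'(0)\frac{\sin\nu\pi}\nu$. We have $f(0)=\Psi(\lambda)$ and $f(\pi)=\overline{\Psi(\lambda)}$. Let $\sigma(\lambda)=\int_0^\lambda d\lambda'/R(\lambda')$. Proposition~\ref{prop:slope}, together with continuity at $\lambda=0$, yields
\[
\overline\Psi=\Psi\cos\nu\pi+i\,\frac{\sin\nu\pi}\nu\,\frac{d\Psi}{d\sigma}.
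\]
This is a first order equation, linear over $\R$, and $\cos(\nu(\frac\pi2+i\sigma))$ solves it. Both this solution and $\Psi$ are positive at $\lambda=0$. By uniqueness,
\begin{equation}\label{eq:cos}
W(-i\lambda)=C_\nu\cos\big(\nu(\tfrac\pi2+i\sigma(\lambda))\big)\qquad\text{for some }C_\nu>0 .
\end{equation}

To find $\sigma$, take imaginary parts:
\[
C_\nu\sin\tfrac{\nu\pi}2\,\sinh(\nu\sigma(\lambda))=\E\int_0^\infty e^{-u^2\bA_\nu}\,\frac{\sin(\lambda u\bL)}u\,u^{-\nu}du .
\]
Multiply by $1-\nu$ and let $\nu\uparrow1$. The range $u>1$ contributes $O(1-\nu)$. On $(0,1)$, the probability measure $(1-\nu)u^{-\nu}du$ concentrates at $0$. We have $\bA_\nu\le\bA_{1/2}<\infty$ and $|\sin(\lambda u\bL)/u|\le|\lambda|\bL$, so the right side tends to $\lambda\E[\bL]$. Dividing by the same relation at $\lambda=1$, and recalling that $\sigma$ does not depend on $\nu$, we get
\[
\sinh\sigma(\lambda)=\kappa\lambda,\qquad \kappa:=\sinh\sigma(1)>0 .
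\]

Hence $\cos(\frac\pi2+i\sigma(\lambda))=-i\kappa\lambda$, and \eqref{eq:cos} says that $W(z)=C_\nu\cos(\nu\arccos(\kappa z))$ on the imaginary axis. By Schwarz reflection and the identity theorem, this holds for all $\Re z\ge0$. Finally let $z\to+\infty$. Substituting $u/z$ for $u$ gives $W(z)\sim-\Gamma(-\nu)\E[\bL^\nu]z^\nu$, while $\cos(\nu\arccos(\kappa z))\sim\frac12(2\kappa z)^\nu$. This determines $C_\nu$.
\end{proof}

\subsection{The inverse gamma distribution and analyticity in $\alpha$}

\begin{proposition}\label{prop:IG}
For every $\nu\in(0,1/\tau)$, under the probability measure with density $\bL^\nu/\E[\bL^\nu]$, the ratio $\bA_\nu/\bL^2$ is inverse gamma with shape $\nu$ and scale $1/(4\kappa^2)$.
\end{proposition}

\begin{proof}
In terms of Laplace transforms, the claim is that for $u>0$,
\begin{equation}\label{eq:K}
I(\nu):=\E\big[\bL^\nu e^{-u^2\bA_\nu/\bL^2}\big]=\E[\bL^\nu]\,\frac2{\Gamma(\nu)}\Big(\frac u{2\kappa}\Big)^\nu K_\nu(u/\kappa),
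\end{equation}
where $K_\nu$ is the modified Bessel function. First let $\nu<1$. Substituting $u/\bL$ for $u$ gives
\[
W'(z)=\int_0^\infty e^{-zu}u^{-\nu}\,\E\big[\bL^\nu e^{-u^2\bA/\bL^2}\big]du .
\]
By Proposition~\ref{prop:W}, this is a constant multiple of $\sin(\nu\omega)/\sin\omega$, where $\cos\omega=\kappa z$. The same is true of $\int_0^\infty e^{-zu}K_\nu(u/\kappa)\,du$ by \cite[6.611.3]{GR}. So the two sides of \eqref{eq:K} are proportional as functions of $u$. They agree as $u\to0$, hence they are equal.

The right side of \eqref{eq:K} is analytic on $(0,1/\tau)$, so it remains to show that $I$ is too. Let $B_v$ be the average of $X_\D$ on the circle of radius $e^{-v}$, which is a standard Brownian motion. Then
\[
\bA_\nu=\int_0^\infty e^{\gamma(B_v-qv)}\mathcal Z(dv),\qquad \E[\mathcal Z(dv)]=2\pi(1-e^{-2v})^{-2\tau}dv,
\]
where $(\mathcal Z,\bL)$ is independent of $B$ and does not depend on $\nu$. For complex $\nu$ with $\Re\nu<1/\tau$, and $q=\gamma\nu/2$, define the analytic functions
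\[
I_n(\nu)=\E\Big[\bL^\nu e^{-qB_n-q^2n/2}\exp\Big(-\frac{u^2}{\bL^2}\int_0^ne^{\gamma B_v}\mathcal Z(dv)\Big)\Big].
\]
For real $\nu\in(0,1/\tau)$, the Cameron--Martin theorem gives $I_n(\nu)\to I(\nu)$.

Write $q=q_1+iq_2$. By the martingale property, we may replace $e^{-qB_n-q^2n/2}$ in $I_n$ by its value at time $n+1$. Take absolute values, apply the Cameron--Martin theorem, and use $1-e^{-y}\le y^\delta$. For $n\ge1$ and small $\delta>0$ this gives
\begin{align*}
|I_{n+1}(\nu)-I_n(\nu)|&\le Ce^{q_2^2n/2}\,\E\Big[\max_{v\in[n,n+1]}e^{\delta\gamma(B_v-q_1v)}\Big]\,\E\big[\bL^{\Re\nu-2\delta}\mathcal Z([n,n+1])^\delta\big]\\
&\le C\exp\big(n(\tfrac12q_2^2-\delta\gamma q_1+\tfrac12\delta^2\gamma^2)\big).
\end{align*}
The second line uses H\"older's inequality, with $\delta$ so small that $\Re\nu-2\delta<(1-\delta)/\tau$. If also $\delta\gamma<q_1$, the bound is summable for small $q_2$. So $I_n$ converges uniformly on a complex neighborhood of each point of $(0,1/\tau)$, and $I$ is analytic.
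\end{proof}

\subsection{The value of the constant and the proof of Theorems~\ref{thm:FZZ} and~\ref{thm:IG}}

\begin{lemma}\label{lem:kappa}
We have $\kappa^2=\sin\pi\tau$.
\end{lemma}

\begin{proof}
For $\nu\in(1,1/\tau)$, the mean of the law in Proposition~\ref{prop:IG} gives
\begin{equation}\label{eq:mean}
(\nu-1)\,\E[\bA_\nu\bL^{\nu-2}]=\frac{\E[\bL^\nu]}{4\kappa^2}.
\end{equation}
We let $\nu\downarrow1$, splitting the area at $|z|=\delta$.

Fix $\nu_0\in(p,1/\tau)$ and let $1<\nu<\nu_0/p$. The area of $\{|z|>\delta\}$ is at most $C_\delta\bA_{\nu_0}$, and
\[
\bA_{\nu_0}\bL^{\nu-2}=\big(\bL^{\nu_0/p}\bA_{\nu_0}/\bL^2\big)\cdot\bL^{\nu-\nu_0/p}.
\]
The first factor has a finite $p$-th moment by Proposition~\ref{prop:IG}. All moments of the second stay bounded. So this region contributes $O(\nu-1)$ to \eqref{eq:mean}.

By (G4), weighting by the area at $z$ multiplies the length measure by $|w-z|^{-\gamma^2}$, which is $1+O(\delta)$ for $|z|\le\delta$. So the region $\{|z|\le\delta\}$ contributes
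\[
(1+O(\delta))\,(\nu-1)\,\E[\bL^{\nu-2}]\int_{|z|\le\delta}|z|^{2\tau(\nu-1)-2}d^2z=(1+O(\delta))\,\frac\pi\tau\,\delta^{2\tau(\nu-1)}\,\E[\bL^{\nu-2}].
\]
Letting $\nu\downarrow1$ and then $\delta\to0$, we obtain $\frac\pi\tau\E[\bL^{-1}]=\E[\bL]/(4\kappa^2)$. By Theorem~\ref{thm:FB}, $\E[\bL]=2\pi$ and $\E[\bL^{-1}]=\Gamma(1-\tau)\Gamma(1+\tau)/(2\pi)=\tau/(2\sin\pi\tau)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:FZZ} and~\ref{thm:IG}]
Theorem~\ref{thm:IG} follows from Proposition~\ref{prop:IG}, Lemma~\ref{lem:kappa} and \eqref{eq:disk1}. For Theorem~\ref{thm:FZZ}, combine \eqref{eq:UW}, Proposition~\ref{prop:W} and Theorem~\ref{thm:FB}. Since $\alpha q=\gamma\alpha\nu/2$, we get
\[
U(\alpha)=\frac4\gamma\,2^{-\alpha^2/2}\Big(\frac{\pi^2\mu}{2^{\gamma\alpha}\kappa^2\,\Gamma(1-\tau)^2}\Big)^{\nu/2}\Gamma(1-\tau\nu)\,\Gamma(-\nu)\cos\Big(\nu\arccos\frac{\kappa\mu_B}{\sqrt\mu}\Big).
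\]
This is the stated formula, because $\kappa^2=\pi/(\Gamma(\tau)\Gamma(1-\tau))$, $1-\tau\nu=\frac{\gamma\alpha}2-\frac{\gamma^2}4$, $-\nu=\frac{2\alpha}\gamma-\frac4{\gamma^2}-1$, and $\nu\cdot\frac{\pi\gamma s}2=(Q-\alpha)\pi s$.
\end{proof}

\section{Proof of the differential equation for the interpolation}\label{sec:ode}

In this section we prove Proposition~\ref{prop:ode}. Write $F=F_\lambda$, and let the subscripts $1$ and $2$ denote derivatives in its first and second arguments. For $x\in\R$ set
\[
g(x)=\E\Big[F\Big(\int|z-x|^2\cA(dz),\int(w-x)\cL(dw)\Big)\Big],\qquad
\cD=(1+x^2)\partial_x^2-2(\nu-1)x\partial_x+\nu(\nu-1).
\]
Then $f(\theta)=(\sin\theta)^\nu g(-\cot\theta)$ for $\theta\in(0,\pi)$. The kernel of $\cD$ is spanned by $(x\pm i)^\nu$, and these correspond to multiples of $e^{\mp i\nu\theta}$. Weak solutions of $\cD g=0$ are classical. So it suffices to show that
\begin{equation}\label{eq:weak}
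\int g\,\cD^*\psi\,dx=0
\end{equation}
for each smooth $\psi$ supported in an interval $(-J,J)$ with $J\ge1$. Constants may now depend on $\psi$ and $J$, and we always take $|x|\le J$.

\subsection{An exact identity for the regularized field}

Let $\Theta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For a parameter $v$ define
\[
\chi(z)=\Theta(v+\log d(z)),\qquad d(z)=\frac{\Im z\,|z-i|}{|z+i|^3},\qquad \chi_B(w)=\Theta(\tfrac v2-\log|w|).
\]
These are smooth, with compact supports in $\bbH\setminus\{i\}$ and in $\R$, and they increase to $1$ as $v\to\infty$. Let $B_0$ be the closed ball of radius $1$ about $3i$. We take $v\ge v_0$, where $v_0$ is so large that $\chi=1$ on $B_0$. We take $\eps<\frac13$, and less than a third of the distance from the support of $\chi$ to $\R\cup\{i\}$.

Let $\sA$ be the sum of $\chi\cA_\eps$ and its mirror image in the lower half plane, and let $\sL=\chi_B\cL_\eps$. From now on $F$ and its derivatives are evaluated at
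\[
a=\tfrac12\int|\zeta-x|^2\sA(d\zeta),\qquad \ell=\int(\zeta-x)\,\sL(d\zeta).
\]
Put $M_1=(\bar\zeta-x)\sA$ and $M_2=\sL$. Define complex measures on $\C$ and on $\C^2$ by
\[
M=F_1M_1+F_2M_2,\qquad M'=\sum_{m,n=1}^2F_{mn}\,M_m\otimes M_n+F_1\,\sA(d\zeta)\,\delta_{\bar\zeta}(d\zeta').
\]
The measure $M'$ is symmetric. The chain rule, and differentiation of $F(t^2a,t\ell)=t^\nu F(a,\ell)$ at $t=1$, give
\begin{equation}\label{eq:euler}
\begin{aligned}
\int dM&=-\partial_xF,&\qquad \int(\zeta-x)\,dM&=\nu F,\\
\iint dM'&=\partial_x^2F,&\qquad \iint(\zeta-x)(\zeta'-x)\,dM'&=\nu(\nu-1)F .
\end{aligned}
\end{equation}

Let $\omega_\eps(\zeta)\in[0,1]$ be the mass that $\varrho_\eps*\varrho_\eps$ gives to the centered disk of radius $|\zeta|$. It equals $1$ for $|\zeta|\ge2\eps$. Write $\partial$ for the Wirtinger derivative, and set
\begin{gather*}
V(z)=(1+z^2)(\bar z-x),\qquad P(\zeta,\zeta')=(\zeta-x)(\zeta'-x)-(1+x^2),\\
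\cE=\cE_1+\cE_2=F_1\int_\bbH2\Re(V\partial\chi)\,d\cA_\eps+F_2\int_\R(1+w^2)\chi_B'(w)\,d\cL_\eps .
\end{gather*}

\begin{lemma}\label{lem:ibp}
We have
\[
\tau\,\E[\cD F]=-\E[\cE]-\tau\,\E\Big[\iint P(\zeta,\zeta')\big(1-\omega_\eps(\zeta-\zeta')\big)\,dM'\Big].
\]
\end{lemma}

\begin{proof}
Extend $\chi$ to $\C$ by reflection. The integrals of $\partial(V\chi e^{\gamma\phi_\eps})$ over $\C$ and of $\frac d{dw}((1+w^2)\chi_Be^{\gamma\phi_\eps/2})$ over $\R$ both vanish. Multiply them by $c_\eps F_1$ and $c'_\eps F_2$, and add. Since $\frac d{dw}\phi_\eps=2\partial\phi_\eps$ on $\R$, we get
\begin{equation}\label{eq:total}
\int\big(2\zeta+\gamma(1+\zeta^2)\,\partial\phi_\eps(\zeta)\big)\,dM+\cE=0 .
\end{equation}

We take the expectation by Gaussian integration by parts. There is no integrability issue, since $a$, $1/a$ and all the masses involved are at most $C\exp(C\sup|\phi_\eps|)$, with the supremum over a compact set and $C$ depending on $\eps,v$. On the support of $M$,
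\[
\partial\phi_\eps(\zeta)=\partial h_\eps(\zeta)-q\,\partial k_\eps(\zeta)-\frac{\alpha\zeta}{1+\zeta^2}.
\]
By Newton's theorem, the covariance of $\partial h_\eps(\zeta)$ with $h_\eps(\zeta')$ is $\varphi_\zeta(\zeta')+\partial k_\eps(\zeta)$, where
\[
\varphi_\zeta(\zeta')=-\frac12\Big(\frac{\omega_\eps(\zeta-\zeta')}{\zeta-\zeta'}+\frac{\omega_\eps(\zeta-\bar\zeta')}{\zeta-\bar\zeta'}\Big)
\]
and a fraction with zero denominator is $0$. Let $\Phi$ be $e^{\gamma\phi_\eps(\zeta)}F_1$ if $\zeta\notin\R$, and $e^{\gamma\phi_\eps(\zeta)/2}F_2$ if $\zeta\in\R$. Adding a constant $c$ to the field multiplies $\Phi$ by $e^{qc}$, so the two terms containing $k_\eps$ cancel. Writing $D_\zeta$ for the derivative with respect to the field in the direction $\varphi_\zeta$, we obtain
\[
\E[\partial\phi_\eps(\zeta)\,\Phi]=-\frac{\alpha\zeta}{1+\zeta^2}\,\E[\Phi]+\E[D_\zeta\Phi].
\]
By the mirror symmetry of $\sA$, the derivatives $D_\zeta a$ and $D_\zeta\ell$ equal
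\[
-\frac\gamma2\int\frac{\omega_\eps(\zeta-\zeta')}{\zeta-\zeta'}\,(\zeta'-x)\,M_n(d\zeta')
\]
with $n=1$ and $n=2$, respectively. Also $D_\zeta\phi_\eps(\zeta)$ equals $-\frac1{2(\zeta-\bar\zeta)}$ for $\zeta\notin\R$, which produces the last term of $M'$, and it vanishes for $\zeta\in\R$. So the expectation of \eqref{eq:total} is
\[
\E\Big[(2-\gamma\alpha)\int\zeta\,dM-2\tau\iint\frac{(1+\zeta^2)(\zeta'-x)}{\zeta-\zeta'}\,\omega_\eps(\zeta-\zeta')\,dM'+\cE\Big]=0 .
\]
We symmetrize the double integral using
\[
(1+\zeta^2)(\zeta'-x)-(1+\zeta'^2)(\zeta-x)=(\zeta-\zeta')\,P(\zeta,\zeta').
\]
The middle term becomes $-\tau\iint P\omega_\eps\,dM'$. Finally, $2-\gamma\alpha=2\tau(\nu-1)$ and \eqref{eq:euler} give
\[
(2-\gamma\alpha)\int\zeta\,dM-\tau\iint P\,dM'=2\tau(\nu-1)(\nu F-x\partial_xF)-\tau\big(\nu(\nu-1)F-(1+x^2)\partial_x^2F\big)=\tau\,\cD F .\qedhere
\]
\end{proof}

\subsection{Removing the regularization}

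When $\gamma\ge\sqrt2$ the length has no second moment, so the terms of $M'$ are not obviously integrable uniformly in $\eps$. Integrating over $x$ resolves this. The quantity $r^2=a+\ell^2$ is a quadratic polynomial in $x$. Its leading coefficient is $\sS^2=\frac12\sA(\C)+\sL(\R)^2$, and its minimum is at least $a_0=\cA_\eps(B_0)$. Since $\nu<1$,
\begin{equation}\label{eq:avg}
\int_\R r^{\nu-2}dx\le C\,\sS^{-1}a_0^{(\nu-1)/2}.
\end{equation}

Fix $v$. The factor $1-\omega_\eps$ vanishes outside $\Delta_\eps=\{|\zeta-\zeta'|\le2\eps\}$. Of the terms of $M'$, only $M_1\otimes M_1$ and $M_2\otimes M_2$ charge this set. By \eqref{eq:Fbound} and the Cauchy--Schwarz inequality,
\[
|M'|(\Delta_\eps)\le Cr^{\nu-2}\delta_\eps,\qquad \delta_\eps:=(\sA\otimes\sA)(\Delta_\eps)^{1/2}+(\sL\otimes\sL)(\Delta_\eps)\le2\sS^2 .
\]
By \eqref{eq:avg}, the integral of this bound over $x$ is at most $C\delta_\eps\sS^{-1}a_0^{(\nu-1)/2}$. This variable tends to $0$ in probability, because the limit measures in (G1) have no atoms. It is at most $C\sS\,a_0^{(\nu-1)/2}$, which has a bounded $p'$-th moment by (G2) and H\"older's inequality. As $P$ is bounded on the support of $M'$, the last term in Lemma~\ref{lem:ibp} tends to $0$ after integration against $\psi$.

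The variables $F$ and $\cE$ also converge in probability with bounded $p'$-th moments, by (G1), (G2), \eqref{eq:Fbound} and $r^2\ge a_0$. From now on all quantities are defined with $\cA,\cL$ in place of $\cA_\eps,\cL_\eps$, and we write $g_v(x)=\E[F]$. We have shown that
\begin{equation}\label{eq:cutoff}
\tau\int g_v\,\cD^*\psi\,dx=-\int\psi\,\E[\cE_1+\cE_2]\,dx .
\end{equation}

\subsection{Removing the cutoffs: proof of Proposition~\ref{prop:ode}}

By Lemma~\ref{lem:moments} and dominated convergence, $g_v\to g$ boundedly on $[-J,J]$ as $v\to\infty$. So \eqref{eq:weak} follows if the right side of \eqref{eq:cutoff} tends to $0$ along some sequence.

\emph{The boundary term.} We have
\[
|\cE_2|\le Ca^{(\nu-1)/2}\int_{\{v/2-1\le\log|w|\le v/2\}}|w|\,\cL(dw).
\]
For large $v$ we have $\chi=1$ on $e^{v/2}B_0$, and so $a\ge c\int_{e^{v/2}B_0}|z|^2\cA(dz)$. Apply \eqref{eq:radial} to both integrals and factor out $\xi_{v/2-1}$. The bound becomes $e^{\nu\xi_{v/2-1}}$ times an independent variable whose law does not depend on $v$. That variable is integrable by (G2) and H\"older's inequality. Hence $\E|\cE_2|\le Ce^{-\tau\nu(1-\nu)v/2}\to0$.

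\emph{The bulk term.} The vector field $V$ vanishes at $i$ and is tangent to $\R$. More precisely,
\[
2\Re(V\partial\log d)=\frac{\Im V}{\Im z}+\Re\frac V{z-i}-3\Re\frac V{z+i},\qquad \frac{\Im V}{\Im z}=|z-x|^2-1-x^2 .
\]
Therefore $|2\Re(V\partial\chi)|\le C(1+|z|^2)\,\partial_v\chi$. Let $K=[-2J,2J]\times(0,\frac12]$ and
\[
X_v=\int_{\bbH\setminus K}(1+|z|^2)\,\chi\,d\cA,\qquad Y_v=\int_K\chi\,d\cA .
\]
Both are nondecreasing in $v$, and $|\cE_1|\le Cr^{\nu-2}(\partial_vX_v+\partial_vY_v)$. We have $X_v\le Ca\le Cr^2$ and $Y_v\le\sS^2$. Using \eqref{eq:avg} for the second term,
\[
\int_{-J}^J|\cE_1|\,dx\le CX_v^{\nu/2-1}\,\partial_vX_v+Ca_0^{(\nu-1)/2}\,Y_v^{-1/2}\,\partial_vY_v .
\]
The right side is a derivative in $v$. Its integral over $[v_0,\infty)$ is at most
\[
C(S+N)^\nu+Ca_0^{(\nu-1)/2}\cA(K)^{1/2},
\]
which has finite mean by Lemma~\ref{lem:moments}, (G2) and H\"older's inequality. So $\E\int_{-J}^J|\cE_1|\,dx$ is integrable in $v$, and it tends to $0$ along a sequence. This proves \eqref{eq:weak} and Proposition~\ref{prop:ode}. \qed

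\section{Proof of the slope formula}\label{sec:slope}

In this section we prove Proposition~\ref{prop:slope}. For small $t=\tan\theta$, the weights in \eqref{eq:f} matter only when $\xi$ climbs to a height near $\log(1/t)$. This event has probability of order $t$. Conditioning on it changes the field in two ways. It adds a $\gamma$-insertion at $\infty$, and it creates a large independent piece of weighted area and length far from $i$.

\subsection{Reduction to a second difference}

Let $F=F_\lambda$. Put $A_1=\int\Re z\,\cA(dz)$, $A_2=\int|z|^2\cA(dz)$, $L_1=\int w\,\cL(dw)$, and
\[
a(t)=A+2tA_1+t^2A_2,\qquad \ell(t)=L+tL_1,\qquad \Delta_t=\tfrac12\sum_\pm F(a(\pm t),\ell(\pm t))-F(A,L).
\]
For $t=\tan\theta>0$ we have $f(\theta)=(\cos\theta)^\nu\,\E[F(a(t),\ell(t))]$. The last expectation is even in $t$, because the law of the field is invariant under $z\mapsto-\bar z$. Hence $f'(0)=\lim_{t\downarrow0}t^{-1}\E[\Delta_t]$.

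The quantity $r(t)=(a(t)+\ell(t)^2)^{1/2}$ is the norm of $(1+tz,L+tL_1)$ in $L^2(\cA)\times\R$, so $|r(t)-S|\le|t|N$. Also $|a'|\le2rN$, $|a''|\le2N^2$ and $|\ell'|\le N$. If $tN\le S/2$, Taylor's formula and \eqref{eq:Fbound} give $|\Delta_t|\le CS^{\nu-2}(tN)^2$. Otherwise $|\Delta_t|\le C(tN)^\nu$. In both cases,
\begin{equation}\label{eq:Delta}
|\Delta_t|\le CS^{\nu-\rho}(tN)^\rho\qquad\text{for all }\rho\in[\nu,2].
\end{equation}
Recall that $N\le C(S+N_*)$. On $\{N_*\le S\}$, the case $\rho=2$ gives $|\Delta_t|\le Ct^2S^\nu$, which is negligible. So, with $\tilde\Delta_t=\Delta_t\mathbf 1_{\{N_*>S\}}$,
\begin{equation}\label{eq:reduced}
f'(0)=\lim_{t\downarrow0}t^{-1}\E[\tilde\Delta_t],\qquad |\tilde\Delta_t|\le C\,\cL([-1,1])^{\nu-\rho}\,(tN_*)^\rho\quad\text{for all }\rho\in[\nu,2].
\end{equation}

\subsection{Conditioning on the maximum of the radial process}

Let $\hat\xi_v=\xi_v+2\tau v$, which has drift $+\tau$. Replacing $\xi$ by $\hat\xi$ turns $\phi$ into $\hat\phi$. Let $T_m$ be the first time $\hat\xi$ hits $m$. Let $(\eta_v)_{v\in\R}$ be independent of $h$, with two independent halves, each distributed as $\xi$ conditioned to stay negative. Define
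\[
\xi^m_v=\hat\xi_v\quad\text{for }v\le T_m,\qquad \xi^m_v=m+\eta_{v-T_m}\quad\text{for }v\ge T_m .
\]
Williams' decomposition \cite{Wil}, in the form used in \cite{RV2,KRV2}, states the following.
\begin{enumerate}
\item[(W1)] The variable $\sup\xi$ is exponential with mean $1$. Given $\sup\xi=m$, the path $\xi$ has the law of $\xi^m$.
\item[(W2)] The path $(\xi^m_{T_m+v}-m)_{v\ge-T_m}$ has the law of $(\eta_v)_{v\ge-T'_m}$, where $T_m'=\sup\{v\ge0:\eta_{-v}=-m\}$.
\end{enumerate}
A superscript $m$ will indicate that $\xi$ is replaced by $\xi^m$, with $h^\lat$ and $h|_\D$ unchanged. Set
\[
\mathfrak a=\int_\bbH e^{2\eta_{\log|z|}}\cA^\lat(dz),\qquad \mathfrak l=\int_\R\operatorname{sgn}(w)\,e^{\eta_{\log|w|}}\cL^\lat(dw).
\]
The law of $(\mathfrak a,\mathfrak l)$ depends only on $\gamma$.

\begin{lemma}\label{lem:limit}
We have $\E[(e^{-m}N_*^m)^p]\le\E[\cN(\eta)^p]<\infty$. As $m\to\infty$, $N^m_*\to\infty$ in probability, and
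\[
\big(A^m,\ L^m,\ e^{-m}A_1^m,\ e^{-2m}A_2^m,\ e^{-m}L_1^m\big)\longrightarrow(\hat A,\hat L,0,\mathfrak a',\mathfrak l')\quad\text{in law},
\]
where $(\mathfrak a',\mathfrak l')$ is a copy of $(\mathfrak a,\mathfrak l)$ independent of $(\hat A,\hat L)$.
\end{lemma}

\begin{proof}
Each half of $\eta$ has drift $-\tau\coth(|\eta|/2)\le-\tau$, so it can be coupled to stay below a copy of $\xi$. It is also negative, so $e^{p\eta}\le e^{\xi/2}$ in this coupling. Thus $\E[\max_{[n,n+1]}e^{p\eta}]\le Ce^{-\tau|n|/4}$. By \eqref{eq:cN} and Minkowski's inequality, $\E[\cN(\eta)^p]<\infty$. By (W2) and dilation invariance, $e^{-m}N^m_*$ has the law of $\cN(\eta|_{[-T_m',\infty)})$, which increases to $\cN(\eta)>0$. This proves the claims on $N_*^m$.

\emph{The first three coordinates.} For each fixed $v$ we have $\xi^m_v=\hat\xi_v$ once $m$ is large. Also $\xi^m_v\le\min(m,\bar\xi_v)$, where $\bar\xi_v=\max_{[0,v]}\hat\xi$. By \eqref{eq:radial}, on $\{|z|=e^v\ge2\}$ the densities of $\cA^m$, $\cL^m$ and $e^{-m}|z|\cA^m$ with respect to the lateral measures are at most
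\[
Ce^{2(\bar\xi_v-v)},\qquad Ce^{\bar\xi_v-v},\qquad Ce^{\xi^m_v-m}e^{\bar\xi_v-v}.
\]
Almost surely $\bar\xi_v/v\to\tau<1$, and $\sum_{n\ge0}Z_ne^{-cn}<\infty$ for all $c>0$. Dominated convergence gives $(A^m,L^m,e^{-m}A_1^m)\to(\hat A,\hat L,0)$ almost surely.

\emph{The last two coordinates.} Call this pair $\Xi_m$. The region $\{|z|\le2\}$ contributes $o(1)$ to it. Outside this region the factors involving $G(\cdot,i)$ in \eqref{eq:radial} are bounded, and they tend to $1$ at $\infty$. Dilate by $e^{-T_m}$ and use (W2). Dominated convergence gives $\Xi_m\to(\mathfrak a,\mathfrak l)$ in law.

\emph{Independence.} Let $\mathcal G_n$ be generated by $(\hat\xi_v)_{v\ge n}$ and by $h^\lat$ on $\{|z|>e^n\}$. The angular Fourier coefficients of $h^\lat$ are independent Ornstein--Uhlenbeck processes in $\log|z|$. These processes and $\hat\xi$ are independent and have trivial tails, so $\bigcap_n\mathcal G_n$ is trivial.

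Fix $n$. Discard the region $\{|z|\le e^n\}$, and replace $T_m$ by the first hitting time of $m$ after time $n$. This changes $\Xi_m$ by $o(1)$ in probability, and makes it a function of $\mathcal G_n$ and $\eta$. So for bounded Lipschitz functions $f_1,f_2$, writing $Y=f_1(\hat A,\hat L)$,
\[
\limsup_{m\to\infty}\big|\operatorname{Cov}(Y,f_2(\Xi_m))\big|\le\|f_2\|_\infty\,\E\big|\E[Y\mid\mathcal G_n]-\E[Y]\big| .
\]
The right side tends to $0$ as $n\to\infty$, by backward martingale convergence.
\end{proof}

\subsection{Passing to the limit: proof of Proposition~\ref{prop:slope}}

By (W1) and the substitution $y=te^m$,
\[
t^{-1}\E[\tilde\Delta_t]=\int_t^\infty\E[\tilde\Delta_t^m]\,\frac{dy}{y^2},\qquad m=\log(y/t).
\]
We use the bound in \eqref{eq:reduced}, in which $tN^m_*=y\,e^{-m}N_*^m$ and $\cL([-1,1])$ does not depend on $m$. With $\rho=\nu$, Lemma~\ref{lem:limit} shows that $\tilde\Delta^m_t$ is uniformly integrable for each fixed $y$. With $\rho=\nu$ and $\rho=p'$, the same lemma, (G2) and H\"older's inequality give
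\[
\E|\tilde\Delta_t^m|\le C\min(y^\nu,y^{p'}).
\]
This is integrable against $y^{-2}dy$, since $\nu<1<p'$. For fixed $y$, Lemma~\ref{lem:limit} also shows that the indicator in $\tilde\Delta^m_t$ tends to $1$ in probability. Hence
\[
f'(0)=\int_0^\infty\E\Big[\tfrac12\sum_\pm F\big(\hat A+y^2\mathfrak a',\hat L\pm y\mathfrak l'\big)-F(\hat A,\hat L)\Big]\frac{dy}{y^2}.
\]
By \eqref{eq:F}, the expression in brackets equals
\[
\int_0^\infty e^{-u^2\hat A+i\lambda u\hat L}\big(1-e^{-u^2y^2\mathfrak a'}\cos(\lambda uy\mathfrak l')\big)u^{-\nu-1}du .
\]
Define
\[
R(\lambda)=\frac1\pi\int_0^\infty\E\big[1-e^{-y^2\mathfrak a}\cos(\lambda y\mathfrak l)\big]\frac{dy}{y^2}.
\]
This function depends only on $\gamma$. It is positive because $\mathfrak a>0$, and it is finite and continuous because $\E[\sqrt{\mathfrak a}+|\mathfrak l|]<\infty$. We now integrate over $y$ first, substituting $y/u$ for $y$. Fubini's theorem applies since $\E[\hat A^{(\nu-1)/2}]<\infty$. By the independence in Lemma~\ref{lem:limit},
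\[
f'(0)=\pi R(\lambda)\,\E[\Phi_\lambda(\hat A,\hat L)].
\]
The function $\Phi_\lambda$ has degree $\nu-1$. So \eqref{eq:disk2} and \eqref{eq:Psi'} give
\[
f'(0)=R(\lambda)\,\E[L\,\Phi_\lambda(A,L)]=iR(\lambda)\Psi'(\lambda).
\]
This proves Proposition~\ref{prop:slope}. \qed

\end{document}
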